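\documentclass[12pt]{amsart}
\usepackage{geometry,amssymb,mathtools,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Can}{{}^{\omega}2}
\newcommand{\Seq}{{}^{<\omega}2}
\newcommand{\N}{\boldsymbol{N}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\LOC}[2]{{#1}_{\lfloor #2\rfloor}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bDelta}{\boldsymbol{\Delta}}
\newcommand{\MALG}{\textrm{\scshape Malg}}
\newcommand{\symdif}{\mathbin{\triangle}}
\DeclareMathOperator{\lh}{lh}

\title{The Wadge degrees of density sets: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a measurable subset $X$ of the Cantor space, let $\Phi(X)$ be the set of its density points. Andretta and Camerlo proved that every $\bPi^0_3$ set $A$ is Wadge equivalent to a set of the form $\Phi(U)=\Phi(C)$, with $U$ open and $C$ closed. Their proof is an induction of length $\omega_1^{\omega_1}$ along the Wadge hierarchy, together with a separate argument for complete sets. We obtain $U$, $C$ and both reductions directly from an $\mathbf F_{\sigma\delta}$ presentation of $A$, by one elementary construction that works in all degrees and uses no Wadge theory. We also give short proofs of their theorems on density sets with empty interior and on the generic element of the measure algebra.
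\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be the coin-tossing measure on the Cantor space $\Can$, and let $\N_s$ be the set of all $x\in\Can$ extending the finite sequence $s$. The \textbf{density} of a measurable set $X$ at a point $x$ is
\[
\mathcal D_X(x)=\lim_{n\to\infty}\frac{\mu(X\cap\N_{x\res n})}{\mu(\N_{x\res n})},
\]
when this limit exists, and the \textbf{density set} of $X$ is
\[
\Phi(X)=\{x\in\Can\mid\mathcal D_X(x)=1\}.
\]
This set does not change if $X$ is modified on a null set, and the Lebesgue density theorem \cite[17.9]{Ke} asserts that $X\symdif\Phi(X)$ is null. Thus $\Phi$ picks a representative from each class $[X]$ of the measure algebra $\MALG$, which is a Polish space under the distance $\mu(X\symdif Y)$.

Each of the ratios above is a continuous function of $x$, so $\Phi(X)$ is $\bPi^0_3$, that is, $\mathbf F_{\sigma\delta}$. The main theorem of Andretta and Camerlo \cite{AC13} says that there is no other constraint on its complexity. A continuous $f\colon\Can\to\Can$ \textbf{reduces} $A$ to $B$ if $A=f^{-1}(B)$. Two sets are \textbf{Wadge equivalent} if each can be reduced to the other, and the equivalence classes are the \textbf{Wadge degrees}.

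\begin{theorem}[{\cite[Theorem 1.5]{AC13}}]\label{th:main}
Let $A\subseteq\Can$ be $\bPi^0_3$. There are an open set $U$ and a closed set $C$ such that $\Phi(U)=\Phi(C)$ and this set is Wadge equivalent to $A$.
\end{theorem}

The only earlier proof we know of is the original one. It treats the $\bDelta^0_3$ sets by induction on their Wadge rank, which ranges up to $\omega_1^{\omega_1}$. For this, Wadge's analysis of the $\bDelta^0_3$ degrees is carried over to the Cantor space, and each of the operations generating them is replaced by one that preserves density sets \cite[Sections 4--6]{AC13}. The top degree is reached by a different method \cite[Section 7]{AC13}.

Here we never ask what the degree of $A$ is. We place a copy of $A$ inside a null copy of the Cantor space, and in the gaps of the latter we put clopen sets whose measures tend to $1$ exactly along the points of $A$. This reduces $A$ to a density set. The key observation is that the converse reduction needs only one more precaution: the gaps at a node $s$ must be filled completely if $\N_s\subseteq A$, and left empty if $\N_s\cap A=\emptyset$. Every point of such a gap can then be sent to a point of $\N_s$ lying on the correct side of $A$, and the resulting map is continuous. The proof uses no games, no ordinals, and not even the density theorem.

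Several ingredients are borrowed. Attaching sets of prescribed measure to a null copy of the Cantor space is a device of \cite[Sections 6.1 and 7.2]{AC13}, where the measures are read off a set that has already been constructed. The variant with blocks of increasing length, and in essence the computation in Lemma~\ref{lem:density}, come from the later paper \cite{AC19} of the same authors, where they serve to study the range of $\mathcal D_X$. Lemma~\ref{lem:rho} is a form of the classical fact that the sequences of integers tending to infinity form a complete $\bPi^0_3$ set \cite[Section 23.A]{Ke}. Our converse reduction is a variation on the usual retraction onto a closed set \cite[2.8]{Ke}. What we add is the choice of the attached sets in Lemma~\ref{lem:labels} and the reduction it makes possible. All the lemmas are proved in full.

A $\bPi^0_3$ subset of $\Can$ is \textbf{complete} if every $\bPi^0_3$ subset of $\Can$ can be reduced to it. Lemma~\ref{lem:rho} also gives quick access to the second theorem of \cite{AC13}.

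\begin{theorem}[{\cite[Theorem 1.3]{AC13}}]\label{th:interior}
A nonempty density set with empty interior is a complete $\bPi^0_3$ set.
\end{theorem}

An effective version of Theorem~\ref{th:interior} is in \cite{CN}, and density sets of the real line are studied in \cite{Ca}. The two theorems determine how the degrees are distributed in the measure algebra. For a Wadge degree $\boldsymbol d\subseteq\bPi^0_3$ put $\mathscr W_{\boldsymbol d}=\{[X]\in\MALG\mid\Phi(X)\in\boldsymbol d\}$.

\begin{corollary}[{\cite[Theorems 1.6--1.9]{AC13}}]\label{cor:malg}\leavevmode
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item If $\boldsymbol d\neq\{\emptyset\},\{\Can\}$, then $\mathscr W_{\boldsymbol d}$ is topologically dense in $\MALG$.
\item For comeager many $[X]$, the set $\Phi(X)$ is complete and $[X]$ has no $\bDelta^0_2$ member.
\item $\mathscr W_{\boldsymbol d}$ is dense in the sense of forcing if and only if $\boldsymbol d$ is the degree of the complete sets.
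\end{enumerate}
\end{corollary}

\subsection*{Plan of the paper}
After fixing the notation in Section~\ref{sec:notation}, we prove Theorem~\ref{th:main} in Sections~\ref{sec:easy} and~\ref{sec:main}. Section~\ref{sec:complete}, which is not needed for the main theorem, contains the proofs of Theorem~\ref{th:interior} and Corollary~\ref{cor:malg}.

\section{Notation}\label{sec:notation}

We write $\lh(s)$ for the length of $s\in\Seq$, $s\conc x$ for concatenation, and $i^{(n)}$ for the digit $i$ repeated $n$ times. Between sequences, $\subseteq$ means ``initial segment'' and $\subset$ means ``proper initial segment''. For $X\subseteq\Can$ let
\[
\neg X=\Can\setminus X,\qquad s\conc X=\{s\conc x\mid x\in X\},\qquad \LOC{X}{s}=\{x\mid s\conc x\in X\}.
\]
With this notation $\mathcal D_X(x)=\lim_n\mu(\LOC{X}{x\res n})$. Note that $\mu(\LOC{X}{s})$ is the average of the numbers $\mu(\LOC{X}{t})$, as $t$ ranges over the extensions of $s$ of any fixed length.

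\section{Easy facts about $\bPi^0_3$ sets}\label{sec:easy}

Fix a $\bPi^0_3$ set $A\subseteq\Can$. We first express membership in $A$ by a limit.

\begin{lemma}\label{lem:rho}
There is $\rho\colon\Seq\to\omega$ such that $x\in A\Leftrightarrow\lim_n\rho(x\res n)=\infty$.
\end{lemma}

\begin{proof}
Write $\neg A=\bigcup_k\bigcap_jV_{k,j}$, where the $V_{k,j}$ are open and decreasing in $j$. Partition $V_{k,j}$ into sets $\N_s$ with $\lh(s)\geq j$, and let $S_k$ be the set of all $s$ used in this way for some $j$. If $x\in\bigcap_jV_{k,j}$, then $x$ has arbitrarily long initial segments in $S_k$. If $x\notin V_{k,j}$, then $x$ has at most $j$ initial segments in $S_k$, namely at most one for each of $V_{k,0},\dots,V_{k,j-1}$. So $x\in A$ if and only if, for every $k$, only finitely many initial segments of $x$ are in $S_k$. Therefore
\[
\rho(s)=\min\bigl(\{k\mid s\in S_k\}\cup\{\lh(s)\}\bigr)
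\]
is as required.
\end{proof}

Next we choose the sets that will fill the gaps.

\begin{lemma}\label{lem:labels}
There are clopen sets $D_s\subseteq\Can$, for $s\in\Seq$, such that
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item $x\in A\Leftrightarrow\lim_n\mu(D_{x\res n})=1$;
\item $D_s=\Can$ if $\N_s\subseteq A$, and $D_s=\emptyset$ if $\N_s\cap A=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $D_s$ by (b) when one of its two clauses applies. Otherwise let $D_s=\neg\N_{0^{(\rho(s))}}$, a set of measure $1-2^{-\rho(s)}$. If $x\in A$, the second clause never applies along $x$, so $\mu(D_{x\res n})\geq1-2^{-\rho(x\res n)}$, which tends to $1$. If $x\notin A$, the first clause never applies along $x$, so $\mu(D_{x\res n})\leq1-2^{-\rho(x\res n)}$, which does not tend to $1$.
\end{proof}

\section{Attaining every Wadge degree}\label{sec:main}

\subsection{The sets $U$ and $C$}
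The \textbf{stretch} of a finite or infinite binary sequence $x$ is
\[
\overline x=x(0)^{(1)}\conc x(1)^{(2)}\conc x(2)^{(3)}\conc\cdots.
\]
The set $K=\{\overline x\mid x\in\Can\}$ is null, since for each $n$ it is covered by $2^n$ basic open sets of measure $2^{-n(n+1)/2}$. Cut a point $y\notin K$ into consecutive blocks of lengths $1,2,3,\dots$ and look at the first block that is not constant. This gives a unique decomposition
\begin{equation}\label{eq:dec}
y=\overline s\conc w\conc z,\qquad\text{with $w$ non-constant of length $\lh(s)+1$, and $z\in\Can$.}
\end{equation}
In other words the \textbf{gaps} $\N_{\overline s\conc w}$, with $s$ and $w$ as in \eqref{eq:dec}, partition $\neg K$.

Given clopen sets $D_s$, for $s\in\Seq$, let
\[
U=\bigcup_{s,w}\overline s\conc w\conc D_s\qquad\text{and}\qquad C=U\cup K,
\]
the union being taken over all gaps. Both $U$ and $\neg C=\bigcup_{s,w}\overline s\conc w\conc(\neg D_s)$ are open, and $\Phi(U)=\Phi(C)$ because $K$ is null. The density of $U$ is $1$ on $U$ and $0$ on $\neg C$, so it only remains to compute it on $K$.

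\begin{lemma}\label{lem:density}
For $x\in\Can$ and $r\in[0;1]$, $\ \mathcal D_U(\overline x)=r\Leftrightarrow\lim_n\mu(D_{x\res n})=r$.
\end{lemma}

\begin{proof}
Put $p_n=\mu(D_{x\res n})$ and $q_n=\mu(\LOC{U}{\overline{x\res n}})$. Every finite initial segment of $\overline x$ has the form $u=\overline{x\res n}\conc x(n)^{(i)}$ with $0\leq i\leq n$. Then $\mu(\LOC{U}{u})$ is the average of $\mu(\LOC{U}{\overline{x\res n}\conc w})$ over the blocks $w$ of length $n+1$ that extend $x(n)^{(i)}$, and each non-constant $w$ contributes the value $p_n$.
\begin{itemize}[leftmargin=2pc]
\item If $i=0$, just two of the $2^{n+1}$ blocks are constant, so $|q_n-p_n|\leq2^{-n}$.
\item If $i>0$, just one block is constant, and it contributes $q_{n+1}$. So $\mu(\LOC{U}{u})$ lies between $p_n$ and $q_{n+1}$.
\end{itemize}
If $\mathcal D_U(\overline x)=r$ then $q_n\to r$, hence $p_n\to r$ by the first item. If $p_n\to r$, then $q_n\to r$ by the first item, hence $\mathcal D_U(\overline x)=r$ by the second.
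\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Build $U$ and $C$ from the sets $D_s$ of Lemma~\ref{lem:labels}. By Lemmas~\ref{lem:density} and~\ref{lem:labels}(a),
\[
\Phi(C)=\Phi(U)=U\cup\{\overline x\mid x\in A\}.
\]
Since $U\cap K=\emptyset$, the continuous map $x\mapsto\overline x$ reduces $A$ to $\Phi(U)$.

For the converse, Lemma~\ref{lem:labels}(b) allows us to choose points
\[
a_s\in\N_s\cap A\ \text{ whenever }D_s\neq\emptyset,\qquad
b_s\in\N_s\setminus A\ \text{ whenever }D_s\neq\Can.
\]
Using \eqref{eq:dec}, define $f\colon\Can\to\Can$ by
\[
f(\overline x)=x,\qquad
f(\overline s\conc w\conc z)=
\begin{cases}
a_s&\text{if }z\in D_s,\\
b_s&\text{if }z\notin D_s.
\end{cases}
\]
Then $f^{-1}(A)=U\cup\{\overline x\mid x\in A\}=\Phi(U)$. On the open set $\neg K$ the map $f$ is locally constant, as each $D_s$ is clopen. It is continuous at the points of $K$ because it maps $\N_{\overline t}$ into $\N_t$ for every $t$: indeed, a point extending $\overline t$ is either $\overline x$ with $t\subseteq x$, or $\overline s\conc w\conc z$ with $t\subseteq s$. Thus $f$ reduces $\Phi(U)$ to $A$. \qed

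\begin{remark}
For $A\in\bDelta^0_2$, \cite[Theorem 5.3]{AC13} adds that the density can be made to exist and equal $0$ or $1$ everywhere. This too follows from the construction. Cover $\Can$ by closed sets $E_0,E_1,\dots$, each contained in $A$ or in $\neg A$. Let $D_s=\Can$ if the first $E_i$ meeting $\N_s$ is contained in $A$, and $D_s=\emptyset$ otherwise. For large $n$, the first $E_i$ meeting $\N_{x\res n}$ is the first one containing $x$. So $\mu(D_{x\res n})$ is eventually $1$ for $x\in A$ and eventually $0$ for $x\notin A$. Both conclusions of Lemma~\ref{lem:labels} hold, and by Lemma~\ref{lem:density} $\mathcal D_U$ is the characteristic function of $\Phi(U)$.
\end{remark}

\section{Density sets of maximal complexity}\label{sec:complete}

\subsection{Proof of Theorem~\ref{th:interior}}
As in \cite[Section 7.1]{AC13}, we steer the relative measure up and down along a branch. Overshooting is controlled here by the usual maximal inequality for martingales, whose short proof is included.

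Suppose that $\Phi(X)$ is nonempty and has empty interior, and put $\delta(s)=1-\mu(\LOC{X}{s})$. Then $\delta(s)>0$ for all $s$, since otherwise $\N_s\subseteq\Phi(X)$. Also $\delta(s\conc i)\leq2\delta(s)$ for $i=0,1$.

\begin{lemma}\label{lem:steer}
If $\delta(s)<1/2$ and $0<r\leq1/4$, there is $t\supset s$ such that $r\leq\delta(t)<2r$, and $\delta(u)\leq2\max\{\delta(s),r\}$ whenever $s\subseteq u\subseteq t$.
\end{lemma}

\begin{proof}
Let $W$ be the union of the $\N_u$ with $u\supseteq s$ and $\delta(u)>2\delta(s)$. Summing over the minimal such $u$ gives
\[
2\delta(s)\mu(W)\leq\mu(W\setminus X)\leq\delta(s)\mu(\N_s),
\]
so $\mu(W)\leq\mu(\N_s)/2<\mu(X\cap\N_s)$. By the density theorem there is $y\in\Phi(X)\cap\N_s\setminus W$. Choose $v$ with $s\subset v\subset y$ and $\delta(v)<r$. Between $s$ and $v$ we have $\delta\leq2\delta(s)$. Since $\delta(v)>0$, the density theorem also gives $z\in\Phi(\neg X)\cap\N_v$. Let $t$ be shortest such that $v\subset t\subset z$ and $\delta(t)\geq r$. As $\delta$ at most doubles in one step, $\delta<2r$ between $v$ and $t$, inclusive.
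\end{proof}

Let $A\in\bPi^0_3$, take $\rho$ from Lemma~\ref{lem:rho}, and put $r_s=2^{-\rho(s)-2}$. Since $\Phi(X)\neq\emptyset$, some node has $\delta<1/2$. Apply Lemma~\ref{lem:steer} to this node and $r_\emptyset$ to get $\varphi(\emptyset)$, and then recursively to $\varphi(s)$ and $r_{s\conc i}$ to get $\varphi(s\conc i)$. The recursion can be continued because $\delta(\varphi(s))<2r_s\leq1/2$. The map $g(x)=\bigcup_n\varphi(x\res n)$ is continuous. Moreover $\delta(\varphi(x\res n))\geq r_{x\res n}$, while
\[
\delta(u)\leq4\max\{r_{x\res n},r_{x\res(n+1)}\}\quad\text{for }\varphi(x\res n)\subseteq u\subseteq\varphi(x\res(n+1)).
\]
Hence $g(x)\in\Phi(X)\Leftrightarrow\lim_nr_{x\res n}=0\Leftrightarrow x\in A$. \qed

\subsection{Proof of Corollary~\ref{cor:malg}}
The deductions are essentially those of \cite{AC13}.

(a) By Theorem~\ref{th:main} take $U$ open and $C$ closed with $B=\Phi(U)=\Phi(C)\in\boldsymbol d$. Given $X$ and $\varepsilon>0$, choose a clopen $E$ and a node $t$ such that $\mu(X\symdif E)+\mu(\N_t)<\varepsilon$. For $Y\subseteq\Can$ write $Y'=(E\setminus\N_t)\cup t\conc Y$. Then $U'$ is open, $C'$ is closed, $\mu(X\symdif U')<\varepsilon$, and $\Phi(U')=\Phi(C')=B'$. The map $x\mapsto t\conc x$ reduces $B$ to $B'$. To reduce $B'$ to $B$, send $t\conc x$ to $x$, send $E\setminus\N_t$ to a fixed point of $B$, and send everything else to a fixed point of $\neg B$.

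(b) For each $s$, the set of all $[X]$ with $0<\mu(\LOC{X}{s})<1$ is open. It is dense, because we can add to any $X$ one arbitrarily small basic subset of $\N_s$ and remove another, disjoint from the first. So comeager many $[X]$ satisfy these inequalities for all $s$. For such $X$, the density theorem shows that $\Phi(X)$ is nonempty with empty interior, so Theorem~\ref{th:interior} applies. If $D\in[X]$ were $\bDelta^0_2$, then $D$ and $\neg D$ would be disjoint dense $\mathbf G_\delta$ sets, which is impossible.

(c) Given $X$ of positive measure, remove from it a dense open set of measure less than $\mu(X)$, obtaining a set $Y$ of positive measure. If $Z\subseteq Y$ has positive measure, then $\Phi(Z)$ is nonempty and misses that open set, so it is complete by Theorem~\ref{th:interior}. Thus every nonzero class below $[Y]$ yields a complete set, which proves both implications. \qed

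\end{document}
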